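\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{Tr}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\cS{\mathcal S}
\def\hb{\hat\beta}
\def\hp{\hat\psi}
\def\df{\hat{\mathsf{df}}}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Observable adjustments in single-index models:\\ a short proof by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a single-index model with Gaussian covariates and bounded $p/n$, Bellec proved that the debiased coordinates of an M-estimator with strongly convex penalty are approximately normal, with bias and scale factors that can be computed from the data. We give a short, self-contained proof of this theorem and of the accompanying consistency theorem for the observable adjustments. No assumption is added and the rates are unchanged.

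The three Gaussian inequalities of the original proof are replaced by one identity, the change-of-variables formula for $z\mapsto z-tf(z)$. Its coefficient of order $t^2$ gives the normal approximation. Its coefficient of order $t^4$, averaged over a random direction, gives the chi-square concentration that makes the adjustments observable.
\end{abstract}

\section{Introduction}

Let $(x_i,y_i)_{i\in[n]}$ be iid with $x_i\sim N(0,\Sigma)$ in $\R^p$ and
\begin{equation}\label{model}
y_i=F(x_i^Tw,U_i),\qquad w^T\Sigma w=1 .
\end{equation}
The link $F$ and the index $w$ are deterministic and unknown, and the unobserved variable $U_i$ is independent of $x_i$. Linear regression, logistic regression and one-bit compressed sensing all have this form. Write $X$ for the matrix with rows $x_i^T$. Given convex losses $\ell_{y_i}$ and a convex penalty $g$, set
\begin{equation}\label{estimator}
\hb(y,X)=\argmin_{\beta\in\R^p}\ \frac1n\sum_{i=1}^n\ell_{y_i}(x_i^T\beta)+g(\beta),
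\qquad \hp_i(y,X)=-\ell_{y_i}'(x_i^T\hb).
\end{equation}
The main theorem of Bellec \cite[Theorem 4.1]{B22} says that, for $p$ and $n$ of the same order and on average over $j$, a debiased version $\hb^{(d)}_j$ of $\hb_j$ satisfies
\begin{equation}\label{peek}
\sqrt n\,\bigl(\hat v\hb^{(d)}_j-(\pm\hat t\,)w_j\bigr)\approx \hat r\,(\Sigma^{-1})_{jj}^{1/2}Z_j,\qquad Z_j\sim N(0,1),
\end{equation}
where the scalars $\hat v,\hat r,\hat t$ require no knowledge of $F$ or $w$. This paper gives a simpler proof.

\subsection{Prior works on M-estimators and observable adjustments}

When $p/n$ has a positive limit, the law of $\hb$ is usually described through a deterministic system of equations; see \cite{BM12,EK13} for linear models and \cite{SC19,SAH19} for logistic regression. The system involves features of the unknown model. In linear models, the works \cite{B20,BS22,BZ23} avoid it by using traces of derivatives of $\hb$. The paper \cite{B22} carries this approach over to \eqref{model}, and its adjustments are used for link estimation in \cite{SUI24}.

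The proof of \eqref{peek} in \cite{B22} rests on three Gaussian inequalities. The first is a normal approximation in the style of \cite{BZ23}, derived from the second order Stein formula \cite{BZ21} and the Poincar\'e inequality. The second controls bilinear forms and the third is a chi-square type inequality; both are imported from \cite{B20}. They are applied to vectors divided by the random norm $\|\hp\|$. This produces six remainders, which are bounded separately and then combined.

The later work \cite{BK25} also relies on the chi-square type inequality of \cite{B20}. The paper \cite{B25} gives a short argument for the predicted values $x_i^T\hb$ and analyses approximate leave-one-out weights by disintegration. We know of no other proof of \eqref{peek}.

The identity we start from is classical. It is the finite-dimensional case of Ramer's formula \cite{R74}. Related moment and Laplace transform identities for the Gaussian divergence are developed by Privault \cite{P12}, and \cite{CCLZ26} contains a change-of-variables proof of an $L^p$ bound for the divergence.

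\subsection{Contributions}

\paragraph{The argument in brief.}
Take $\Sigma=I_p$ and let $P$ be the projection onto $w^\perp$. Up to a negligible term, $nP\hat v\hb^{(d)}$ is the vector of Gaussian divergences of $\hp$ with respect to the columns of $XP$. The second moment of the divergence shows that its coordinates are nearly normal. The fourth moment shows that $\|P\hat v\hb^{(d)}\|^2$ is close to $(p/n)\hat r^2$. By Pythagoras' theorem, what is left of $\|\hat v\hb^{(d)}\|^2$ is the squared component along $w$, and $\hat t^2$ estimates it.

\paragraph{Main contributions.}
We prove Theorems 4.1 and 4.4 of \cite{B22} in full; they appear below as Theorems~\ref{thm:main} and~\ref{thm:adj}. The simplification has three sources.
\begin{itemize}
\item All Gaussian estimates come from one change of variables (Lemma~\ref{lem:cov}). In particular, chi-square concentration follows by averaging its fourth order coefficient over a Gaussian direction (Lemma~\ref{lem:chi}). We have not seen this derivation elsewhere.
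\item We rescale by the norm of the loss derivatives at $0$ instead of by $\|\hp\|$. The two norms are comparable, but the former depends on $y$ only and is never differentiated. The analysis of the adjustments then reduces to two divergence computations and one product rule.
\item Completing a square yields the derivative matrix $\hat A$ and all the bounds on it at once. The separate treatment of the case $\hp=DX\hb$ in \cite{B22} is no longer needed.
\end{itemize}

Several ingredients are borrowed. The adjustments and the relations of Lemma~\ref{lem:five} are due to \cite{B22}. The monotonicity argument behind the derivative formula, and the way the relations are combined in \eqref{d}, come from \cite{BS22,B22}. Proving normality by subtracting a vector independent of $z$ inside the divergence is the idea of \cite{BZ23}, and taking a leave-out solution for that vector follows \cite{EK13,B25}.

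Beyond elementary analysis, we use only Rademacher's theorem and the tail bound \eqref{DS} for the norm of a Gaussian matrix. The results of \cite{B22} on predicted values and on unregularized estimation are not revisited.

\subsection{Organization}
Section~\ref{sec:assum} lists the assumptions, Section~\ref{sec:der} defines the adjustments, and Section~\ref{sec:main} states the theorems. Appendices \ref{app:der}--\ref{app:proofs} contain the complete proofs.

\subsection{Notation}
We write $\|\cdot\|$, $\|\cdot\|_{op}$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, $\preceq$ for the positive semi-definite order, $e_j$ for canonical basis vectors and $I_E$ for the indicator of $E$. We set $\Omega_{jj}=(\Sigma^{-1})_{jj}$. Constants $C(\cdot)$ depend only on their arguments.

\section{Assumptions}\label{sec:assum}

The first two assumptions are those of \cite{B22} and are in force throughout.

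\begin{assumption}\label{as1}
For constants $\delta>0$ and $\kappa\ge1$, we have $\frac1{2\delta}\le\frac pn\le\frac1\delta$ and $\|\Sigma\|_{op}\|\Sigma^{-1}\|_{op}\le\kappa$. Each loss $\ell_{y_0}$, $y_0\in\mathcal Y$, is convex with a $1$-Lipschitz derivative. Here $\mathcal Y$ is the range of the response.
\end{assumption}

\begin{assumption}\label{as2}
The convex function $g:\R^p\to\R$ is minimized at $0$. For a constant $\tau>0$,
\[
(\beta-\beta')^T(\zeta-\zeta')\ge\tau\|\Sigma^{1/2}(\beta-\beta')\|^2
\quad\text{whenever }\zeta\in\partial g(\beta),\ \zeta'\in\partial g(\beta').
\]
Moreover $\P(\ell'_{y_i}(0)=0)=0$.
\end{assumption}

The last assumption serves only to remove the factors $\hat v$ and $\hat r$ from the bounds. It is implied by Assumption 4 of \cite{B22}.

\begin{assumption}\label{as3}
The loss does not depend on $(n,p)$, is twice continuously differentiable, and satisfies $|\ell'_{y_0}|\le1$. The function $t\mapsto\inf_{y_0\in\mathcal Y}\ell''_{y_0}(t)$ is positive and continuous.
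\end{assumption}

\section{Derivatives and observable adjustments}\label{sec:der}

Let $D=\diag(\ell''_{y_i}(x_i^T\hb))$. Where a second derivative does not exist, it is given any measurably chosen value in $[0,1]$. Define
\[
K=1+\|X\Sigma^{-1/2}\|_{op}^2/(n\tau).
\]
The following is a version of \cite[Proposition 3.1]{B22}.

\begin{proposition}\label{prop:der}
There is a measurable matrix $\hat A\in\R^{p\times p}$ such that, almost surely,
\begin{equation}\label{derivative}
\frac{d}{dt}\hb(y,X+t\dot X)\Big|_{t=0}=\hat A\bigl(\dot X^T\hp-X^TD\dot X\hb\bigr),
\qquad \|\Sigma^{1/2}\hat A\Sigma^{1/2}\|_{op}\le\frac1{n\tau},
\end{equation}
for all $\dot X$ with $\dot Xw=0$. The formula holds for every $\dot X$ at the points where $(\hb,\hp)(y,\cdot)$ is differentiable, which for fixed $y$ is almost everywhere. Furthermore, $V=D-DX\hat AX^TD$ and $\df=\tr[X\hat AX^TD]$ satisfy
\begin{equation}\label{traces}
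0\le\df\le\min(n,K\tr D),\qquad K^{-1}\tr D\le\tr V\le\tr D .
\end{equation}
\end{proposition}

We only use directions with $\dot Xw=0$, which leave the response unchanged. Differentiability along them holds almost surely even when $y$ is a deterministic function of $Xw$.

\begin{remark}\label{rem}
If the formula in \eqref{derivative} holds for every $\dot X$ and $\hp\ne DX\hb$, it determines $\hat A$, which is then the matrix of \cite{B22}. In general two solutions differ by a matrix of rank at most two. Theorem~\ref{thm:main} holds for every measurable $\hat A$ satisfying \eqref{derivative}.
\end{remark}

\subsection{Definition of the adjustments}

Following \cite{B22}, set $\hat v=\tr V/n$, $\hat r=\|\hp\|/\sqrt n$, $\hat\gamma=\df/\tr V$ and
\begin{align*}
\hat t^2&=\tfrac1{n^2}\|\Sigma^{-1/2}X^T\hp\|^2+\tfrac{2\hat v}n\hp^TX\hb
+\tfrac1n\bigl\|\hat vX\hb-\tfrac{\df}n\hp\bigr\|^2-\tfrac pn\hat r^2,\\
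\hat a^2&=\bigl(\tfrac{\hat v}n\|X\hb-\hat\gamma\hp\|^2+\tfrac1n\hp^TX\hb-\hat\gamma\hat r^2\bigr)^2\big/\,\hat t^2,\\
\hat\sigma^2&=\tfrac1n\|X\hb-\hat\gamma\hp\|^2-\hat a^2 .
\end{align*}
A ratio with zero denominator is read as $0$. By \eqref{traces} we always have $\hat v\hat\gamma=\df/n$ and $0\le\hat\gamma\le K^2$. The number $\hat t^2$ may be negative, and $\hat t$ denotes $\max(0,\hat t^2)^{1/2}$.

The debiased estimate is given by
\[
\hat v\hb^{(d)}=\hat v\hb+\tfrac1n\Sigma^{-1}X^T\hp ,
\]
where the right-hand side defines the product even if $\hat v=0$. The quantities to be estimated are
\[
\gamma_*=\tr[\Sigma\hat A],\qquad t_*=w^T\Sigma(\hat v\hb^{(d)}),\qquad a_*=w^T\Sigma\hb,\qquad \sigma_*^2=\|\Sigma^{1/2}\hb\|^2-a_*^2 .
\]

\section{Main results under strong convexity}\label{sec:main}

\subsection{Confidence intervals for the coordinates of the index}

\begin{theorem}[{\cite[Theorem 4.1]{B22}}]\label{thm:main}
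Suppose Assumptions~\ref{as1} and~\ref{as2} hold, and let $\pm$ be the sign of $t_*$. There are random variables $Z_j\sim N(0,1)$, $j\in[p]$, such that
\begin{equation}\label{main1}
\frac1p\sum_{j=1}^p\E\Bigl[\Bigl(\frac{\sqrt n}{\Omega_{jj}^{1/2}}\Bigl(\frac{\hat v}{\hat r}\hb_j^{(d)}-\frac{\pm\hat t}{\hat r}w_j\Bigr)-Z_j\Bigr)^2\Bigr]\le\frac{C(\delta,\tau,\kappa)}{\sqrt p}.
\end{equation}
If Assumption~\ref{as3} also holds, there is an event $E$ with $\P(E)\to1$ on which $\max(1/|\hat v|,\hat r)\le C(\delta,\tau,\ell)$, and
\begin{equation}\label{main2}
\frac1p\sum_{j=1}^p\frac1{\Omega_{jj}}\E\Bigl[I_E\Bigl|\sqrt n\Bigl(\hb_j^{(d)}-\frac{\pm\hat t}{\hat v}w_j\Bigr)-\Omega_{jj}^{1/2}Z_j\frac{\hat r}{\hat v}\Bigr|^2\Bigr]\le\frac{C(\delta,\tau,\kappa,\ell)}{\sqrt p}.
\end{equation}
\end{theorem}

For most $j$, this gives a confidence interval for $\pm w_j$ with centre $\hat v\hb^{(d)}_j/\hat t$. As in \cite{B22}, the rate in \eqref{main1} improves to $1/p$ when $\pm\hat t$ is replaced by $t_*$; see \eqref{oracle}.

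\subsection{Estimating the correlation}

\begin{theorem}[{\cite[Theorem 4.4]{B22}}]\label{thm:adj}
Suppose Assumptions~\ref{as1} and~\ref{as2} hold, and let $\Delta_0=\frac1n\|X\hb-\hat\gamma\hp\|^2-\|\Sigma^{1/2}\hb\|^2$. Then
\begin{equation}\label{adj1}
\E\Bigl[|\hat v(\hat\gamma-\gamma_*)|+\frac{|\hat t^2-t_*^2|}{\hat r^2}+\frac{|\hat v\Delta_0|}{\hat r^2}
+\frac{\hat v^2|\hat t^2|}{\hat r^4}\bigl(|\hat a^2-a_*^2|+|\hat\sigma^2-\sigma_*^2|\bigr)\Bigr]\le\frac{C(\delta,\tau)}{\sqrt n}.
\end{equation}
If Assumption~\ref{as3} also holds then, with the event $E$ of Theorem~\ref{thm:main},
\begin{equation}\label{adj2}
\E\bigl[I_E\bigl(|\hat\gamma-\gamma_*|+|\hat t^2-t_*^2|+|\Delta_0|\bigr)\bigr]\le C(\delta,\tau,\ell)/\sqrt n .
\end{equation}
\end{theorem}

\appendix
\section*{Supplement}

\section{Derivatives}\label{app:der}

\subsection{Rescaling and stability}

Let $Q$ be an orthogonal matrix with $Q\Sigma^{1/2}w=e_1$. Let $r_0^2=\frac1n\sum_i\ell'_{y_i}(0)^2$, which depends only on $y$ and is almost surely positive. Define
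\[
G=X\Sigma^{-1/2}Q^T,\qquad H=\frac G{\sqrt n},\qquad
\theta=\frac{Q\Sigma^{1/2}\hb}{r_0},\qquad u=\frac{\hp}{r_0\sqrt n},\qquad s=H^Tu,\qquad r=\|u\|=\frac{\hat r}{r_0}.
\]
Then $G$ has iid $N(0,1)$ entries and $K=1+\|H\|_{op}^2/\tau$. The matrix $G_\perp$ of its last $p-1$ columns is independent of $(y,Ge_1)$.

Fix $y$ and view $(\theta,u,s)$ as a function of $H$. Primes refer to a second design $H'$. The optimality condition $X^T\hp/n\in\partial g(\hb)$ with Assumption~\ref{as2}, and the fact that each $\ell'_{y_i}$ is nondecreasing and $1$-Lipschitz, give
\begin{equation}\label{monotone}
\tau\|\theta-\theta'\|^2\le\ip{s-s'}{\theta-\theta'},\qquad
\|u-u'\|^2\le-\ip{u-u'}{H\theta-H'\theta'} .
\end{equation}
With $\Delta=H-H'$, the two right-hand sides add up to $\ip{\Delta^Tu}{\theta-\theta'}-\ip{\Delta\theta}{u-u'}$. The Cauchy--Schwarz inequality therefore yields
\begin{equation}\label{stable}
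\tau\|\theta-\theta'\|^2+\|u-u'\|^2\le\tau^{-1}\|\Delta^Tu\|^2+\|\Delta\theta\|^2 .
\end{equation}

At the zero design, $\theta=0$ and $u$ is a unit vector $u_0$. Applying \eqref{stable} to the pair $(0,H)$ gives $\tau\|\theta\|^2+\|u-u_0\|^2\le K$. Applying \eqref{monotone} to the same pair gives $\tau\|\theta\|\le\|H\|_{op}\,r$ and $1-r\le\|u-u_0\|\le\|H\theta\|$. Hence
\begin{equation}\label{apriori}
\|\theta\|^2\le K/\tau,\qquad \|H\theta\|\le(K-1)r,\qquad 1/K\le r\le1+\sqrt K .
\end{equation}

Call a function \emph{regular} if it is locally Lipschitz, and it and its gradient grow at most polynomially. By \eqref{stable} and \eqref{apriori}, the maps $\theta$, $u$, $s$ and $u/r$ are regular functions of $G$.

\subsection{Proof of Proposition~\ref{prop:der}}

By Rademacher's theorem, $(\theta,u)$ is differentiable at almost every $G$ for fixed $y$. It is also differentiable in $G_\perp$ at almost every $G_\perp$ for fixed $(y,Ge_1)$. At points of the first kind let $\dot H$ range over all matrices. At the remaining points of the second kind let it range over those with $\dot He_1=0$, that is, $\dot Xw=0$. Dots denote derivatives in the direction $\dot H$.

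The chain rule
\begin{equation}\label{chain}
\dot u=-D(\dot H\theta+H\dot\theta)
\end{equation}
holds although $\ell'_{y_i}$ is only Lipschitz. Indeed, if $(H\theta)_i$ has zero derivative in the direction $\dot H$, then so does $u_i$. If its derivative is nonzero, the differentiability of $u_i$ forces $\ell''_{y_i}$ to exist at $x_i^T\hb$.

The first inequality in \eqref{monotone} gives $\tau\|\dot\theta\|^2\le\ip{\dot s}{\dot\theta}$, where $\dot s=\dot H^Tu+H^T\dot u$. By \eqref{chain} this reads
\[
\dot\theta^TM\dot\theta\le\ip{\dot\theta}{L\dot H},\qquad\text{where}\quad M=\tau I_p+H^TDH,\quad L\dot H=\dot H^Tu-H^TD\dot H\theta .
\]
Completing the square,
\[
\|2M^{1/2}\dot\theta-M^{-1/2}L\dot H\|\le\|M^{-1/2}L\dot H\| .
\]
Write this as $\|\Lambda_2\dot H\|\le\|\Lambda_1\dot H\|$ for linear maps $\Lambda_1,\Lambda_2$. With $\dagger$ the pseudo-inverse, the matrix $\Xi=\Lambda_2\Lambda_1^\dagger$ is measurable and satisfies $\Lambda_2=\Xi\Lambda_1$ and $\|\Xi\|_{op}\le1$. (This is the finite-dimensional case of Douglas' lemma \cite{D66}.) Thus
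\[
\dot\theta=AL\dot H,\qquad A=\tfrac12M^{-1/2}(I_p+\Xi)M^{-1/2},\qquad\|A\|_{op}\le1/\tau .
\]
Defining $\hat A$ by $A=nQ\Sigma^{1/2}\hat A\Sigma^{1/2}Q^T$ gives \eqref{derivative}.

Let $B=D^{1/2}H$. The symmetric part of $A$ lies between $0$ and $M^{-1}$. So the symmetric part of $BAB^T$ lies between $0$ and $BB^T(\tau I_n+BB^T)^{-1}$. The latter matrix is at most $(1-1/K)I_n$ and at most $BB^T/\tau$. Now \eqref{traces} follows from
\[
\df=\tr[BAB^T],\qquad \tr V=\tr[D^{1/2}(I_n-BAB^T)D^{1/2}],\qquad \tr[BB^T]\le\|H\|_{op}^2\tr D.
\tag*{\qed}
\]

\begin{proof}[Proof of the first two claims of Remark~\ref{rem}]
The derivative formula determines $A$ on the range of $L$. We have $\ip\lambda{L\dot H}=\tr[\dot H^T(u\lambda^T-DH\lambda\theta^T)]$, and $u\ne0$.

If all directions are allowed, a vector $\lambda\ne0$ orthogonal to the range satisfies $u\lambda^T=DH\lambda\theta^T$. It is then proportional to $\theta$, and $u=DH\theta$, that is, $\hp=DX\hb$.

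In every case, a vector $\lambda\ne0$ orthogonal to $e_1$ and $\theta$ satisfies $L(u\lambda^T)=r^2\lambda$. So the range has codimension at most two.
\end{proof}

\section{Probabilistic tools}\label{app:tools}

For $f:\R^N\to\R^N$ with Jacobian $J$, the Gaussian divergence is $\cS(f)=z^Tf(z)-\tr J(z)$.

\begin{lemma}\label{lem:cov}
Let $z\sim N(0,I_N)$ and let $f$ be regular. With $S=\cS(f)$ and $\omega=\|f\|^2+\tr J^2$,
\begin{gather}
\E S^2=\E\omega\le\E\bigl[\|f\|^2+\|J\|_F^2\bigr],\label{second}\\
\E\bigl[S^4-6S^2\omega+3\omega^2\bigr]=\E\bigl[8S\tr J^3+6\tr J^4\bigr].\label{fourth}
\end{gather}
\end{lemma}

\begin{proof}
Suppose first that $f$ is smooth with compact support. For small $|t|$, the map $z\mapsto z-tf(z)$ is a diffeomorphism of $\R^N$. Changing variables in the integral of the Gaussian density gives
\[
1=\E\Bigl[e^{tz^Tf-t^2\|f\|^2/2}\det(I_N-tJ)\Bigr]
=\E\exp\Bigl(tS-\frac{t^2}2\omega-\sum_{k\ge3}\frac{t^k}k\tr J^k\Bigr).
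\]
The series converges uniformly in $z$, so we may expand in powers of $t$. The coefficients of $t^2$ and $t^4$ are
\[
\E\Bigl[\frac{S^2-\omega}2\Bigr]\qquad\text{and}\qquad
\E\Bigl[\frac{S^4}{24}-\frac{S^2\omega}4+\frac{\omega^2}8-\frac{S\tr J^3}3-\frac{\tr J^4}4\Bigr],
\]
and both must vanish.

For regular $f$, mollify at scale $1/k$ and multiply by a smooth cutoff at scale $k$. The resulting functions and Jacobians converge almost everywhere to $f$ and $J$, and are bounded by a fixed polynomial. Dominated convergence completes the proof.
\end{proof}

Identity \eqref{second} is the classical isometry of the Skorokhod integral, called the second order Stein formula in \cite{BZ21}. The next lemma takes the place of the chi-square type inequality of \cite{B20}.

\begin{lemma}\label{lem:chi}
Let $Y\in\R^{N\times m}$ have iid $N(0,1)$ entries and let $f:\R^{N\times m}\to\R^N$ be regular. Let $J_j$ be the Jacobian of $f$ with respect to the column $Ye_j$, and set $\|\nabla f\|^2=\sum_j\|J_j\|_F^2$. Define $S\in\R^m$ by $S_j=(Ye_j)^Tf-\tr J_j$. Then, for an absolute constant $C$,
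\[
\E\bigl[\bigl(\|S\|^2-(m+2)\|f\|^2\bigr)^2\bigr]\le2(m+2)\E\|f\|^4+C\,\E\bigl[\bigl(\|S\|^2+m\|f\|^2+\|\nabla f\|^2\bigr)\|\nabla f\|^2\bigr].
\]
\end{lemma}

\begin{proof}
Fix $\lambda\in\R^m\setminus\{0\}$ and condition on $Y(I_m-\lambda\lambda^T/\|\lambda\|^2)$. As a function of the standard normal vector $z=Y\lambda/\|\lambda\|$, the field $\|\lambda\|f$ has Jacobian $J_\lambda=\sum_j\lambda_jJ_j$ and Gaussian divergence $\ip\lambda S$. In \eqref{fourth}, move all the terms containing $J_\lambda$ to the right and use $|\tr J_\lambda^k|\le\|J_\lambda\|_F^k$ for $k\ge2$. This gives
\[
\E\bigl[\ip\lambda S^4-6\ip\lambda S^2\|\lambda\|^2\|f\|^2+3\|\lambda\|^4\|f\|^4\bigr]
\le C\,\E\bigl[\bigl(\ip\lambda S^2+\|\lambda\|^2\|f\|^2+\|J_\lambda\|_F^2\bigr)\|J_\lambda\|_F^2\bigr].
\]
Now integrate over $\lambda\sim N(0,I_m)$. The left-hand side becomes
\[
3\,\E\bigl[\|S\|^4-2(m+2)\|S\|^2\|f\|^2+m(m+2)\|f\|^4\bigr]
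=3\,\E\bigl[\bigl(\|S\|^2-(m+2)\|f\|^2\bigr)^2-2(m+2)\|f\|^4\bigr].
\]
On the right, use $\E_\lambda[\|M_1\lambda\|^2\|M_2\lambda\|^2]\le3\|M_1\|_F^2\|M_2\|_F^2$, valid for any linear maps $M_1,M_2$.
\end{proof}

\section{Proofs of Section~\ref{sec:main}}\label{app:proofs}

\subsection{Notation and deterministic preliminaries}

From now on $C$ depends only on $(\delta,\tau)$. By \cite[Theorem II.13]{DS01},
\begin{equation}\label{DS}
\P\bigl(\|G\|_{op}>\sqrt n+\sqrt p+t\bigr)\le e^{-t^2/2}\qquad(t>0),
\end{equation}
so $\E K^k\le C(\delta,\tau,k)$ for every $k$. We use two abbreviations.
\begin{itemize}
\item A scalar, vector or matrix is $O(\eps)$ if its absolute value, Euclidean norm or operator norm is almost surely at most $CK^C\eps$.
\item We write $\alpha\approx\alpha'$ if $\E[K^k|\alpha-\alpha'|]\le C(\delta,\tau,k)n^{-1/2}$ for every $k$.
\end{itemize}
The relation $\approx$ is transitive, and it is preserved by sums and by multiplication by $O(1)$ factors. It holds if $\alpha-\alpha'=O(n^{-1/2})$. By the Cauchy--Schwarz inequality it also holds if $\E(\alpha-\alpha')^2\le C/n$.

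Let $P=I_p-e_1e_1^T$, and identify its range with $\R^{p-1}$. Define
\begin{gather*}
v=\hat v,\qquad \gamma=\gamma_*=\tr A/n,\qquad d=\df/n=\tr[H^TDHA]/n,\\
h=He_1,\qquad b=s+v\theta,\qquad c=HP\theta-\gamma u .
\end{gather*}
All of these are $O(1)$, as are $\theta,u,s,1/r,A$ and $V$, by \eqref{derivative} and \eqref{apriori}. Note that $t_*=r_0b_1$ and $a_*=r_0\theta_1$.

Write $\partial_{ij}=\partial/\partial G_{ij}$ for $j\ge2$. By \eqref{derivative} and \eqref{chain}, each $f\in\{\theta,u,s\}$ satisfies
\begin{equation}\label{table}
\sqrt n\,\partial_{ij}f=u_iR_fe_j+\theta_jT_fe_i,\qquad\qquad
\begin{array}{c|ccc}
f&\theta&u&s\\\hline
R_f&A&-DHA&I_p-H^TDHA\\
T_f&-AH^TD&-V&-H^TV
\end{array}
\end{equation}
The six matrices are $O(1)$, so their squared Frobenius norms are $O(n)$. Hence $\sum_{i,j}\|\partial_{ij}f\|^2=O(1)$.

\subsection{Proofs: $\hat t^2$ estimates $t_*^2$}

\begin{lemma}\label{lem:five}
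We have
\begin{gather}
\|Pb\|^2\approx\tfrac pnr^2,\qquad\|c\|^2\approx\|P\theta\|^2,\label{quadratic}\\
\ip{Pb}\theta\approx\gamma r^2,\qquad\ip{Pb}s\approx(\tfrac pn-d)r^2,\qquad\ip hc\approx0.\label{bilinear}
\end{gather}
\end{lemma}

\begin{proof}
We apply the lemmas of Appendix~\ref{app:tools} conditionally on $(y,Ge_1)$ and then take expectations. Let $S^u\in\R^{p-1}$ collect the Gaussian divergences of $u$ with respect to the columns of $G_\perp$. Let $S^\theta\in\R^n$ collect those of $P\theta$ with respect to the rows of $G_\perp$. By \eqref{table},
\begin{align*}
S^u&=PG^Tu-n^{-1/2}\bigl(PR_u^Tu+\tr[T_u]P\theta\bigr)=\sqrt n\,Pb+O(n^{-1/2}),\\
S^\theta&=GP\theta-n^{-1/2}\bigl(\tr[PR_\theta]u+T_\theta^TP\theta\bigr)=\sqrt n\,c+O(n^{-1/2}).
\end{align*}
Apply Lemma~\ref{lem:chi} to $(Y,f)=(G_\perp,u)$ and to $(Y,f)=(G_\perp^T,P\theta)$. In both cases its right-hand side is at most $Cn$. Dividing by $n^2$ gives \eqref{quadratic}.

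Next, view $u(Pf)^T$ for $f\in\{\theta,s\}$, and $h(P\theta)^T$, as vector fields in the variable $G_\perp\in\R^{n(p-1)}$. They are regular, and they and their Jacobians have $O(1)$ Frobenius norm. By \eqref{second} their Gaussian divergences have second moment at most $C$. The product rule and \eqref{table} give
\begin{align*}
\cS\bigl(u(Pf)^T\bigr)&=\ip{S^u}{Pf}-n^{-1/2}\bigl(r^2\tr[PR_f]+\ip{P\theta}{T_fu}\bigr)\\
&=\sqrt n\,\bigl(\ip{Pb}f-r^2\tr[R_f]/n\bigr)+O(n^{-1/2}),\\
\cS\bigl(h(P\theta)^T\bigr)&=\ip h{S^\theta}=\sqrt n\,\ip hc+O(n^{-1/2}),
\end{align*}
where we used that $h$ does not depend on $G_\perp$. Since $\tr R_\theta=n\gamma$ and $\tr R_s=p-nd$, this proves \eqref{bilinear}.
\end{proof}

We draw three consequences. First, insert the lemma in the identity $\|Pb\|^2=\ip{Pb}s+v\ip{Pb}\theta$ and divide by $r^2$ to get
\begin{equation}\label{d}
d\approx v\gamma .
\end{equation}
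Second, $H\theta-\gamma u=c+\theta_1h$, and $\|h\|^2\approx1$ because $n\|h\|^2\sim\chi^2_n$. Hence
\begin{equation}\label{norm}
\|H\theta-\gamma u\|^2=\|c\|^2+2\theta_1\ip hc+\theta_1^2\|h\|^2\approx\|\theta\|^2 .
\end{equation}
Third, \eqref{d} and \eqref{norm} give $\|vH\theta-du\|^2\approx v^2\|\theta\|^2$. By the definition of $\hat t^2$ and \eqref{quadratic},
\begin{equation}\label{t}
\frac{\hat t^2}{r_0^2}=\|s\|^2+2v\ip s\theta+\|vH\theta-du\|^2-\frac pnr^2\approx\|b\|^2-\|Pb\|^2=b_1^2=\frac{t_*^2}{r_0^2}.
\end{equation}
Since $r_0/\hat r=1/r=O(1)$, we obtain $\E[|\hat t^2-t_*^2|/\hat r^2]\le Cn^{-1/2}$.

\subsection{Proofs: approximate normality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{One direction.} Let $e\perp e_1$ be a deterministic unit vector and $z=Ge$. Let $\bar u$ be the value of $u$ at the design $H(I_p-ee^T)$, which is nonzero by \eqref{apriori}. As $z$ is independent of $(y,G(I_p-ee^T))$,
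\[
\xi_e=z^T\bar u/\|\bar u\|\sim N(0,1).
\]
Put $\eps_e=n^{-1/2}+|\ip e\theta|+|\ip es|$. Inequality \eqref{stable} with $\Delta=Hee^T$ gives $u-\bar u=O(\eps_e)$. By \eqref{table}, the Jacobian of $u$ with respect to $z$ is
\[
J=n^{-1/2}\bigl(R_ueu^T-\ip e\theta V\bigr),\qquad\text{so that}\quad\|J\|_F=O(\eps_e).
\]
Consider the field $f=u/r-\bar u/\|\bar u\|$ in the variable $z$. Its norm is at most $2\|u-\bar u\|/r$, and its Jacobian has Frobenius norm at most $\|J\|_F/r$. Its Gaussian divergence is
\[
\cS(f)=\frac{z^Tu-\tr J}r+\frac{u^TJu}{r^3}-\xi_e=\frac{\sqrt n\,\ip eb}r-\xi_e+O(\eps_e).
\]
Applying \eqref{second} conditionally on $(y,G(I_p-ee^T))$ therefore gives
\begin{equation}\label{one}
\E\bigl[\bigl(\sqrt n\,\ip eb/r-\xi_e\bigr)^2\bigr]\le C\,\E[K^C\eps_e^2].
\end{equation}

\emph{Summation.} The unit vectors $\nu_j=Q\Sigma^{-1/2}e_j/\Omega_{jj}^{1/2}$ satisfy $\sum_j\nu_j\nu_j^T\preceq\kappa I_p$, because $\Omega_{jj}\ge1/\|\Sigma\|_{op}$. Moreover,
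\[
\ip{\nu_j}{e_1}=\frac{w_j}{\Omega_{jj}^{1/2}},\qquad
\frac{\ip{P\nu_j}b}r=\frac{\hat v\hb^{(d)}_j-t_*w_j}{\hat r\,\Omega_{jj}^{1/2}} .
\]
Write $P\nu_j=\rho_je^{(j)}$ with $\rho_j=\|P\nu_j\|$ and $e^{(j)}$ a unit vector, and set $Z_j=\xi_{e^{(j)}}$. (If $\rho_j=0$, take $Z_j=G_{11}$ and drop the first term on the right below.) Then
\[
\sqrt n\,\ip{P\nu_j}b/r-Z_j=\rho_j\bigl(\sqrt n\,\ip{e^{(j)}}b/r-Z_j\bigr)-(1-\rho_j)Z_j .
\]
We have $0\le1-\rho_j\le|\ip{\nu_j}{e_1}|$, so $\sum_j(1-\rho_j)^2\le\kappa$. Also
\[
\sum_j\rho_j^2\eps_{e^{(j)}}^2\le3\sum_j\bigl(n^{-1}+\ip{\nu_j}{P\theta}^2+\ip{\nu_j}{Ps}^2\bigr)=O(\kappa).
\]
Summing \eqref{one} over $j$ thus yields
\begin{equation}\label{oracle}
\sum_{j=1}^p\E\Bigl[\Bigl(\frac{\sqrt n\,(\hat v\hb_j^{(d)}-t_*w_j)}{\hat r\,\Omega_{jj}^{1/2}}-Z_j\Bigr)^2\Bigr]\le C\kappa .
\end{equation}
Finally, $(t_*-(\pm\hat t\,))^2=(|t_*|-\hat t\,)^2\le|t_*^2-\hat t^2|$ and $\sum_jw_j^2/\Omega_{jj}\le\kappa$. By \eqref{t}, replacing $t_*$ with $\pm\hat t$ in \eqref{oracle} gives a sum of at most
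\[
2C\kappa+2\kappa n\,\E\bigl[|\hat t^2-t_*^2|/\hat r^2\bigr]\le C'\kappa\sqrt p,
\]
where $C'$ depends only on $(\delta,\tau)$. This is \eqref{main1}. Up to here we have used no property of $\hat A$ other than \eqref{derivative}.

\emph{The event $E$.} Let $E=\{\|H\|_{op}\le2+\delta^{-1/2}\}$. By \eqref{DS}, $\P(E)\ge1-e^{-n/2}$, and on $E$ we have $K\le K_0$ for a constant $K_0=K_0(\delta,\tau)$. Under Assumption~\ref{as3} we have $\hat r\le1$. So on $E$, by \eqref{apriori},
\[
\|X\hb\|/\sqrt n=r_0\|H\theta\|\le K_0\hat r\le K_0.
\]
At least half of the indices $i$ then satisfy $|x_i^T\hb|\le2K_0$, and \eqref{traces} gives
\[
\hat v\ge\frac{\tr D}{nK_0}\ge\frac1{2K_0}\min_{|t|\le2K_0}\inf_{y_0\in\mathcal Y}\ell''_{y_0}(t)>0\qquad\text{on }E.
\]
Multiplying the integrand in \eqref{main1} by the bounded factor $I_E\hat r^2/\hat v^2$ proves \eqref{main2}.

For the last claim of Remark~\ref{rem}, another solution of \eqref{derivative} changes $A$ by a matrix of rank at most two and operator norm at most $2/\tau$. It therefore changes $\hat v$ by at most $4K/n$. The lower bound on $\hat v$ persists, halved, for $n\ge C(\delta,\tau,\ell)$, and we take $E=\emptyset$ for smaller $n$.
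\end{proof}

\subsection{Proofs: the remaining adjustments}

\begin{proof}[Proof of Theorem~\ref{thm:adj}]
Recall that $v\hat\gamma=d$ and $\hat\gamma=O(1)$. The first two terms of \eqref{adj1} are controlled by \eqref{d} and \eqref{t}. By \eqref{d} and \eqref{norm},
\[
v\|H\theta-\hat\gamma u\|^2\approx v\|H\theta-\gamma u\|^2\approx v\|\theta\|^2 .
\]
This says that $v\Delta_0/r_0^2\approx0$, which controls the third term.

The numerator of $\hat a^2$ is $r_0^4W^2$, where $W=v\|H\theta-\hat\gamma u\|^2+\ip s\theta-\hat\gamma r^2=O(1)$. By the previous display, \eqref{d} and \eqref{bilinear},
\[
vW\approx v\bigl(\ip b\theta-\gamma r^2\bigr)\approx v\bigl(\ip b\theta-\ip{Pb}\theta\bigr)=vb_1\theta_1 .
\]
Squaring and using \eqref{t} gives $v^2W^2\approx v^2\theta_1^2\hat t^2/r_0^2$. Hence $v^2\hat t^2(\hat a^2-a_*^2)/r_0^4\approx0$, the expression being zero when $\hat t^2=0$.

Since $\hat\sigma^2-\sigma_*^2=\Delta_0-(\hat a^2-a_*^2)$ and $v\hat t^2/r_0^2=O(1)$, the same holds with $\hat\sigma^2-\sigma_*^2$ in place of $\hat a^2-a_*^2$. As $r_0/\hat r=O(1)$, this proves \eqref{adj1}. Inequality \eqref{adj2} follows because $\hat r\le1$ and $1/\hat v\le C(\delta,\tau,\ell)$ on $E$.
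\end{proof}

\end{document}
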